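# A convexity proof that barycentric subdivision flattens triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut a triangle along its medians, keep one of the six pieces at random, and repeat. We give a half-page proof that the triangles almost surely flatten exponentially fast. It uses the parallelogram law, the fact that a convex function on a hexagon is largest at a vertex, and the inequality $1\cdot2\cdot3\cdot5\cdot6\cdot7>3^6$. The same estimate shows that the largest angle tends to $\pi$ almost surely and exponentially fast. With a short contraction argument for the limit set, this recovers all three theorems of Diaconis and Miclo, with a better constant and no computer assistance.

## 1. Introduction

A *triangle* is a triple $(v_1,v_2,v_3)$ of complex numbers, not all equal. It is *flat* if they are collinear. Its six *children* are
$$\Big(v_i,\ \frac{v_i+v_j}{2},\ \frac{v_1+v_2+v_3}{3}\Big),\qquad i\ne j .$$
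Each child is a triangle with one sixth of the area of its parent. Fix a triangle $\Delta_0$, and let $\Delta_{n+1}$ be a uniformly chosen child of $\Delta_n$, the choices being independent.

Every triangle is similar to $(0,z,1)$ for exactly one point $z$ of
$$D=\{z\in\mathbb C:\ \operatorname{Im}z\ge0,\ \ |z|\le|1-z|\le1\}.$$
We call $z$ its *shape*. Note that $0\le\operatorname{Re}z\le 1/2$. Let $X_n+\mathrm iY_n$ be the shape of $\Delta_n$, and let $A_n$ be its largest angle, taken to be $\pi$ for a flat triangle. Put
$$\rho(s)=\frac16\sum_{m\in\{1,2,3,5,6,7\}}\Big(\frac3m\Big)^s,\qquad 
\chi=-\rho'(0)=\frac16\log\frac{1260}{729}=0.091\ldots$$

The main theorem is the following. We use the convention $\log0=-\infty$.

**Theorem 1.** *For all $s>0$ and $n\ge0$ we have $\mathbb E[Y_n^s]\le(3Y_0)^s\rho(s)^n$. Almost surely,*
$$\limsup_{n\to\infty}\frac1n\log Y_n\le-\chi .$$

We also prove its two companions.

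**Theorem 2.** *Almost surely, $\limsup_{n\to\infty}\frac1n\log(\pi-A_n)\le-\chi$.*

**Theorem 3.** *Almost surely, the set of limit points of $(X_n)$ is $[0,1/2]$.*

### Previous results

There are three earlier approaches to flattening.

1. **Random matrix products.** Bárány, Beardon and Carne [1] encoded the process as a random walk by Möbius maps and deduced flattening from Furstenberg's theory [6]. Furstenberg's theorem on the positivity of the Lyapunov exponent gives an exact exponential rate; see Diaconis and McMullen [4] and Wilkinson's exposition [10]. This route is short, but the difficulty is contained in Furstenberg's theorem. By analysing the random walk on $SL_2(\mathbb R)$, Hough [7] showed that the largest angle tends to $\pi$ for most triangles, gave asymptotics for the degree of flatness, and proved analytic bounds on the exponent.

2. **A supermartingale found by computer.** As reported in [5, Remark 22], Blackwell [2] obtained exponential decay of $\mathbb E[Y_n^{1/2}]$ in this way. This gives the almost sure rate $0.04$.

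3. **The limiting chain on flat triangles.** Diaconis and Miclo [5] proved the almost sure bound of Theorem 1 with rate $0.035$, and then with a rate $L$ that they estimated at about $0.07$. They use a two-step drift inequality checked by computer, a perturbation argument near flat triangles, and a decomposition into excursions. They also proved Theorem 3, and that $A_n\to\pi$ in probability, by studying the invariant measure of the flat chain. They left open whether $A_n\to\pi$ almost surely [5, Remark 19]. Klöckner [8] studies exact decay rates for the shape chain.

My descriptions of [1, 2, 4, 7, 8] rely on abstracts and on the accounts in [3, 5, 10].

### What is new

The contribution is the proof. One inequality, valid for every triangle after a single step and checked by evaluating six integers, replaces Furstenberg's theorem, the computer calculations and the analysis of the flat chain. Applied to the vertices of the triangle, it gives Theorem 1. Applied to the barycentric coefficients of a side, it gives Theorem 2, which answers the question in [5, Remark 19]. No result from the cited literature is used.

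The constant $\chi$ exceeds every rate stated in [5], including $L$ (see Section 5). I do not claim that it is optimal or that it improves on [7, 8].

Several ingredients are borrowed. The ratio between the area and the sum of the squared sides appears in [5, Section 2], where it is credited to a referee and used to prove a recurrence statement. Fractional moments were used by Blackwell. Volkov [9] used one-step estimates and random relabelling of vertices for other subdivision rules. The matrix encoding in Section 3 goes back to [1]. The two contractions in Section 4 appear, for flat triangles, in [5, Lemma 17], and Butler and Graham [3] use the same covering argument for angle bisectors.

## 2. Proof of Theorem 1

For a triple $u$ write $\|u\|^2=|u_1|^2+|u_2|^2+|u_3|^2$.

**Lemma.** *If $u\in\mathbb C^3$ is nonzero and $u_1+u_2+u_3=0$, then for every $s>0$*
$$\frac16\sum_{i\ne j}\left(\frac{\|u\|^2}{3|u_i|^2+|u_j|^2}\right)^{s}\le\rho(s).$$

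*Proof.* Scale so that $\|u\|^2=3$, and put $p_i=|u_i|^2$. For $\{i,j,k\}=\{1,2,3\}$,
$$p_i=|u_j+u_k|^2\le2(p_j+p_k)=6-2p_i ,$$
so $p_i\le2$. Thus $p$ lies in the hexagon $\{p\in[0,2]^3:p_1+p_2+p_3=3\}$, whose vertices are the permutations of $(0,1,2)$.

On this hexagon $3p_i+p_j\ge1$, and the function $\frac16\sum_{i\ne j}\big(3/(3p_i+p_j)\big)^s$ is convex and symmetric. It is therefore largest at $(0,1,2)$. There the six numbers $3p_i+p_j$ are $1,2,3,5,6,7$. ∎

Let $S$ be the sum of the squared sides of a triangle, and let $K=2\,\mathrm{area}/S$. This ratio depends only on the shape. The triangle $(0,x+\mathrm iy,1)$ with $x+\mathrm iy\in D$ has area $y/2$ and $1\le S\le3$, so $y/3\le K\le y$.

Translate a triangle so that its vertices satisfy $u_1+u_2+u_3=0$. Then
$$S=3\|u\|^2-|u_1+u_2+u_3|^2=3\|u\|^2.$$
The child $(u_i,\frac{u_i+u_j}2,0)$ has, by the parallelogram law,
$$S'=|u_i|^2+\Big|\frac{u_i+u_j}2\Big|^2+\Big|\frac{u_i-u_j}2\Big|^2=\frac{3|u_i|^2+|u_j|^2}{2}.\tag{1}$$
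Its area is six times smaller than its parent's, so
$$K'=K\cdot\frac{\|u\|^2}{3|u_i|^2+|u_j|^2}.$$
The Lemma now gives $\mathbb E[K(\Delta_{n+1})^s\mid\Delta_n]\le\rho(s)K(\Delta_n)^s$. Hence
$$\mathbb E[Y_n^s]\le3^s\,\mathbb E[K(\Delta_n)^s]\le(3Y_0)^s\rho(s)^n .$$

Finally, let $c<\chi$. At $s=0$ the function $e^{cs}\rho(s)$ has value $1$ and derivative $c-\chi<0$. So $e^{cs}\rho(s)<1$ for some $s>0$, and for this $s$
$$\mathbb E\sum_{n\ge0}(e^{cn}Y_n)^s<\infty .$$
Therefore $e^{cn}Y_n\to0$ almost surely. Letting $c$ increase to $\chi$ along a sequence proves Theorem 1. ∎

## 3. Proof of Theorem 2

The children of a flat triangle are flat, so we may assume that $\Delta_0$ is not flat. We show that even the shortest side of $\Delta_n$ is long compared with the square root of the area.

Write $\Delta_0$ as a column $v\in\mathbb C^3$. Its children are the columns $BPv$, where $P$ runs over the six permutation matrices and
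$$B=\begin{pmatrix}1&0&0\\ 1/2&1/2&0\\ 1/3&1/3&1/3\end{pmatrix}.$$
So we may take $\Delta_n=BP_n\cdots BP_1v$, with $P_1,P_2,\dots$ independent and uniform. A uniformly chosen side of $\Delta_n$ has length
$$\ell=|\lambda P_1v|,\qquad\text{where}\quad \lambda=(1,-1,0)\,(P_{n+1}B)(P_nB)\cdots(P_2B).$$

Fix $n$ and read this product from left to right. If $(a,b,c)$ is a nonzero real row with sum zero, then
$$(a,b,c)B=\tfrac16(3a-c,\ -3a-c,\ 2c)$$
is another such row, and
$$6\,\|(a,b,c)B\|^2=3a^2+c^2.$$
This is the expression in the Lemma. So for every such row $u$ and a uniform permutation matrix $P$,
$$\mathbb E\big[(6\|uPB\|^2)^{-s}\big]\le\rho(s)\|u\|^{-2s}.$$
Applying this to the $n$ independent factors in turn gives
$$\mathbb E\big[(6^n\|\lambda\|^2)^{-s}\big]\le\rho(s)^n.\tag{2}$$

Since $v$ is not flat, the map $u\mapsto uv$ is injective on the plane of real rows with sum zero. Hence $\ell\ge\delta\|\lambda\|$ for some $\delta>0$ depending only on $v$. Put
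$$W_n=\frac{2\,\mathrm{area}(\Delta_n)}{(\text{shortest side of }\Delta_n)^2}.$$
Given $\Delta_n$, the chosen side is a shortest one with probability at least $1/3$. Also $\mathrm{area}(\Delta_n)=6^{-n}\mathrm{area}(\Delta_0)$. So (2) gives
$$\mathbb E[W_n^s]\le3\,\mathbb E\Big[\Big(\frac{2\,\mathrm{area}(\Delta_n)}{\ell^2}\Big)^s\Big]\le3\Big(\frac{2\,\mathrm{area}(\Delta_0)}{\delta^2}\Big)^s\rho(s)^n .$$
As in the last paragraph of Section 2, it follows that $\limsup\frac1n\log W_n\le-\chi$ almost surely.

The sine of an angle is twice the area divided by the product of the two adjacent sides, so every angle of $\Delta_n$ has sine at most $W_n$. The two smaller angles are acute, so each is at most $\frac\pi2W_n$. Thus $\pi-A_n\le\pi W_n$. ∎

## 4. Proof of Theorem 3

Let $z\in D$, and let $g=(1+z)/3$ be the centroid of $(0,z,1)$. The two children at the vertex $1$ are $(g,\frac12,1)$ and $(g,\frac{1+z}2,1)$. Their side lengths, multiplied by $6$, are
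$$|1-2z|\le3\le|4-2z|\qquad\text{and}\qquad|1+z|\le3|1-z|\le|4-2z| .$$
These orderings follow from the triangle inequality, $|z|\le|1-z|\le1$ and $\operatorname{Re}z\le\frac12$. So the shapes of the two children are found by sending $g$ to $0$, fixing $1$, and reflecting if necessary. They are
$$f_1(z)=\frac{1-2\bar z}{4-2\bar z},\qquad f_2(z)=\frac{1+z}{4-2z}.$$
In particular both maps send $D$ into $D$. They are contractions, since
$$|f_i(z)-f_i(w)|=\frac{6\,|z-w|}{|4-2z|\,|4-2w|}\le\frac23|z-w|.$$
They map $I=[0,\frac12]$ onto $[0,\frac14]$ and $[\frac14,\frac12]$ respectively.

Hence, for every $t\in I$ and $m\ge1$, some composition $f$ of $m$ of these maps has $t\in f(I)$. Since $D$ has diameter at most $2$, all of $f(D)$ lies within $2(2/3)^m$ of $t$.

Generate the chain by rolling a die, with faces 1 and 2 selecting these two children. Almost surely, every finite word occurs infinitely often among the rolls. On this event, for every $t\in I$ and every $m$, we have $|X_n-t|\le2(2/3)^m$ infinitely often. Since $X_n\in I$ for all $n$, the limit set is exactly $I$. ∎

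## 5. Comparison with the statements in [5]

The two remarks below are not needed for Theorems 1–3. They confirm that nothing in the corresponding statements of [5] has been lost.

**The constant.** The best rate stated in [5] is the number $L$ of its Remark 11. It is the limit of $\frac1n\mathbb E\log(6^{n/2}\operatorname{diam}\Delta_n)$ for a flat $\Delta_0$. Equivalently,
$$2L=\lim_{n\to\infty}\tfrac1n\,\mathbb E\log\big(6^nS(\Delta_n)\big).$$
We check that $L<\chi$ without relying on simulation.

Take a flat triangle with real vertices $u_i$ of sum zero and $\|u\|=1$, and put $q_i=u_i^2$. The $u_i$ are the roots of $t^3-t/2-u_1u_2u_3$. Hence $\sum_{i<j}q_iq_j=1/4$, and $q_1q_2q_3\le1/54$ because the discriminant is nonnegative. By (1), one step multiplies $6^nS$ by one of the six numbers $3q_i+q_j$. With indices taken modulo 3,
$$\prod_i(3q_i+q_{i+1})+\prod_i(3q_i+q_{i-1})=3+20\,q_1q_2q_3\le\frac{91}{27}.$$
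So the product of all six numbers is at most $(91/54)^2$, and
$$L\le\frac16\log\frac{91}{54}<\frac16\log\frac{140}{81}=\chi .$$

**Coincident vertices.** If $\Delta_0$ is flat and $X_n=0$, two vertices of $\Delta_n$ coincide, and the value $A_n=\pi$ is only a convention. Convergence in probability does not depend on this convention, because $\mathbb P(X_n=0)\to0$.

To see this, let $T$ be the first time at which the last $m$ rolls all lie in $\{1,2\}$. Given $T$ and $\Delta_{T-m}$, the $2^m$ possible words are equally likely. The corresponding intervals $f(I)$ tile $I$, so $X_T$ takes no value with conditional probability above $2^{1-m}$. From time $T$ on, generate the chain from $(0,X_T,1)$ using fresh matrices as in Section 3. Given these matrices, each side of $\Delta_n$ has length $|\lambda_2X_T+\lambda_3|$ for a nonzero row $\lambda$ with sum zero, so it vanishes for at most one value of $X_T$. Thus
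$$\mathbb P(X_n=0)\le\mathbb P(T>n)+3\cdot2^{1-m}.$$
Let $n\to\infty$ and then $m\to\infty$.

## References

1. I. Bárány, A. F. Beardon and T. K. Carne, *Barycentric subdivision of triangles and semigroups of Möbius maps*, Mathematika 43 (1996), 165–171.
2. D. Blackwell, *Barycentric subdivision*, unpublished, 2008.
3. S. Butler and R. Graham, *Subdivision by bisectors is dense in the space of all triangles*, arXiv:1007.2301.
4. P. Diaconis and C. McMullen, *Iterated barycentric subdivision*, unpublished, 2008.
5. P. Diaconis and L. Miclo, *On barycentric subdivision, with simulations*, arXiv:1007.3385. Published as *On barycentric subdivision*, Combin. Probab. Comput. 20 (2011), 213–237. Numbering here follows the arXiv version.
6. H. Furstenberg, *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963), 377–428.
7. R. Hough, *Tessellation of a triangle by repeated barycentric subdivision*, Electron. Commun. Probab. 14 (2009), 270–277.
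8. M. Klöckner, *Exponentially fast convergence to flat triangles in the iterated barycentric subdivision*, thesis, University of British Columbia.
9. S. Volkov, *Random geometric subdivisions*, arXiv:1112.0932.
10. A. Wilkinson, *What are Lyapunov exponents, and why are they interesting?*, arXiv:1608.02843.
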